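\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\P{{\bf P}}
\def\A{{\bf A}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\cO{\mathscr{O}}
\def\cU{\mathscr{U}}
\def\cE{\mathscr{E}}
\def\cR{\mathscr{R}}
\def\cX{\mathscr{X}}
\def\dra{\dashrightarrow}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\BW}{\overline{W}}
\newcommand{\BU}{\overline{U}}
\newcommand{\bcU}{\overline{\cU}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\blam}{\bar\lambda}
\newcommand{\bnu}{\bar\nu}
\newcommand{\bh}{\bar h}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\LGr}{\mathsf{SGr}}
\DeclareMathOperator{\Fl}{\mathsf{Fl}}
\DeclareMathOperator{\Sym}{\mathsf{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{lemma}{Lemma}[section]
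\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Unirationality of K\"uchle fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth K\"uchle fourfold of type $(c5)$ is unirational and is birational to a double cover of $\P^4$, and that a general one has a unirational parameterization of degree~$4$.
We complete the two-ray game proposed by Kuznetsov for these fourfolds and find that it ends with another K\"uchle fourfold of type $(c5)$.
We also prove that a general fourfold of each of the other types in K\"uchle's list is unirational.
\end{abstract}

\maketitle

\section{Introduction}

The rationality problem for cubic fourfolds has drawn attention to all Fano fourfolds whose cohomology contains a Hodge structure of K3 type.
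The best known examples of Picard number~1 are cubic fourfolds, Gushel--Mukai fourfolds, and the fourfolds of type $(c5)$ in K\"uchle's list~\cite{Kuchle} of zero loci of equivariant vector bundles on Grassmannians.
The theory of Hodge atoms has shown that a very general member of each of these three families is irrational, see~\cite{KKPY}, \cite{BMP}, and~\cite{BFGMP} respectively.
The same is now known for K\"uchle fourfolds of types $(b8)$, $(b11)$, $(c1)$, $(c6)$ by~\cite{Fay}, and of types $(b10)$, $(c2)$ by~\cite{ACGGKM}.

Cubic and Gushel--Mukai fourfolds are nevertheless close to being rational.
They are birational to conic bundles with rational multisections, hence unirational.
As far as we know, neither a conic bundle structure nor a unirational parameterization has been found for a general fourfold of type $(c5)$.
The main purpose of this paper is to prove that these fourfolds are unirational.

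Let $W$ be a vector space of dimension~7, and let $\lambda$, $\mu$, $\nu$ be skew forms on it of degrees $4$, $2$, $3$.
The 3-dimensional subspaces annihilated by $\lambda$ and isotropic for $\mu$ form a K\"uchle fivefold $Y$.
Its hyperplane section given by $\nu$ is a K\"uchle fourfold of type $(c5)$:
\begin{equation*}
X \subset Y \subset \Gr(3,W).
\end{equation*}
The closest earlier work, and our starting point, is the paper~\cite{Kuz16} of Kuznetsov.
He showed that $Y$ is birational to a hyperplane section of the Lagrangian Grassmannian $\LGr(3,6)$.
He deduced that a general $X$ contains a sextic del Pezzo surface $\Sigma$, whose blowup has a small contraction onto a singular fourfold~$\bX$, and he asked how the two-ray game continues from there.

Our main observation concerns the projectivization $P$ of the tautological bundle on $X$.
It has two projections
\begin{equation*}
\xymatrix{
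& P \ar[dl]_{\text{$\P^2$-bundle}} \ar[dr]^{2:1} \\
X && \P(W)
}
\end{equation*}
and the second has degree~2.
The covering involution takes the fiber over a general point $x \in X$ to a rational surface in $P$, which we can project back to $X$.
Then we do the same with each point of the image, and so on.
All the parameter spaces that arise are rational, and we show that after finitely many steps they dominate $X$.
This works for every smooth~$X$.
For general $X$ one step is enough if we start from the surface $\Sigma$ instead of a point, and this gives a map $\P^4 \dra X$ of degree~4.

We also answer Kuznetsov's question.
The fourfold $\bX$ is the degeneracy locus of a $4 \times 4$ matrix built from $\lambda$ and $\nu$, and the transposed matrix is built in the same way from another pair of forms.
So the flop is the transposition, and the game ends with a second K\"uchle fourfold of type $(c5)$.

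The method applies to the rest of K\"uchle's list as well.
For five more types the projectivized tautological bundle is a double cover of its image.
For six others a projective bundle over the fourfold is birationally fibered in curves of genus~1, and a multiplication map replaces the involution.
The remaining types yield to classical constructions.
Thus a general K\"uchle fourfold of any type is unirational, and all the irrational examples mentioned above are counterexamples to the L\"uroth problem.
We do not decide whether a very general fourfold of type $(c5)$ is stably rational.

Here is the plan.
In section~\ref{section:preliminaries} we prove two criteria for unirationality.
In section~\ref{section:geometry} we recall the results we need from~\cite{Kuz16} and study the projectivized tautological bundles of $X$ and $Y$.
Section~\ref{section:c5} contains the main theorem and its proof, and section~\ref{section:apps} gives some applications.
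The other types are treated in section~\ref{section:others}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Notations and conventions}

We work over $\C$.
Projective spaces and projective bundles parameterize one-dimensional subspaces.
On $\Gr(r,V)$ we write $\cU$ for the tautological subbundle, $\cU^\perp \subset V^\vee \otimes \cO$ for its annihilator, and $h$ for the Pl\"ucker class.
A divisor class and its pullbacks are denoted by the same letter.

For a smooth irreducible closed subvariety $X \subset \Gr(r,V)$ we put
\begin{equation*}
P = \P_X(\cU) \subset X \times \P(V).
\end{equation*}
We denote its projections by $p \colon P \to X$ and $q \colon P \to \P(V)$, and the hyperplane class of $\P(V)$ by $\xi$.
Then
\begin{equation}\label{eq:canonical}
K_P = K_X + h - r\xi.
\end{equation}
The fiber of $q$ over $w \in \P(V)$ is
\begin{equation}\label{eq:fiber}
q^{-1}(w) = X \cap \Gr(r-1,V/w).
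\end{equation}
On this smaller Grassmannian we have $\cU \cong \cO \oplus \bcU$ and $\cU^\perp \cong \bcU^\perp$, where $\bcU$ is its own tautological bundle.

We use freely the rational connectedness of Fano manifolds~\cite{Campana,KMM}.

\subsection{A sweeping Lemma}

Let $X$ be an irreducible projective variety.
A {\sf sweep} of $X$ is a dominant rational map $g \colon X \times \A^N \dra X$, for some $N$.
For general $x \in X$ we denote by $\Gamma_g(x)$ the closure of $g(\{x\} \times \A^N)$.
This is an irreducible unirational subvariety, which need not contain $x$.
Two sweeps $f$ and $g$ have a composition
\begin{equation*}
(g \circ f)(x,s,t) = g(f(x,s),t),
\end{equation*}
which is again a sweep.

Producing points by composing involutions is an old idea in the theory of cubic hypersurfaces, see~\cite{Manin}.
The next lemma describes how far such a process can go.
It is modeled on the quotient constructions of~\cite{Campana,KMM}.

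\begin{lemma}\label{lemma:sweep}
Let $\cR$ be a nonempty set of sweeps of $X$ closed under composition.
There is a dominant rational map $\rho \colon X \dra Z$ with irreducible general fibers that has the following properties.

\noindent$(a)$ For each $f \in \cR$ there is a dominant rational map $\bar f \colon Z \dra Z$ such that $\rho(f(x,s)) = \bar f(\rho(x))$.

\noindent$(b)$ For some $g \in \cR$ the varieties $\Gamma_g(x)$ with general $x$ are the closures of the general fibers of $\rho$.

\noindent$(c)$ If $X$ is rationally connected and $\dim Z \le 1$, then $X$ is unirational.
\end{lemma}

\begin{proof}
Choose $g \in \cR$ for which the dimension $d$ of a general $\Gamma_g(x)$ is maximal.
The assignment $y \mapsto \Gamma_g(y)$ is a rational map from $X$ to its Chow variety.
Let $\rho \colon X \dra Z$ be its Stein factorization, so that $\C(Z)$ is algebraically closed in $\C(X)$.

Take any $f \in \cR$.
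For general $(x,s)$ the point $y = f(x,s)$ is general in $X$, so $\Gamma_g(y)$ has dimension $d$.
It is contained in $\Gamma_{g \circ f}(x)$, which is irreducible of dimension at most $d$.
Hence $\Gamma_g(y) = \Gamma_{g \circ f}(x)$ does not depend on $s$.
As $\Gamma_f(x)$ is irreducible, we conclude that
\begin{equation}\label{eq:constant}
\text{$\rho$ is constant on $\Gamma_f(x)$ for each $f \in \cR$ and general $x$.}
\end{equation}
For $f = g$ this gives $\dim Z \le \dim X - d$.
The opposite inequality holds because the varieties $\Gamma_g(y)$ are parameterized by $Z$ and their union is dense in $X$.
So the general fibers of $\rho$ have dimension $d$, and $(b)$ follows.

Now apply~\eqref{eq:constant} to $f \circ g$.
We see that $\rho(f(y,s))$ is constant for $(y,s)$ with $y \in \Gamma_g(x)$.
By $(b)$ this means that it depends only on $\rho(y)$, which proves~$(a)$.

If $Z$ is a point, then $X = \Gamma_g(x)$ is unirational.
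If $Z$ is a curve, take a rational curve $C \subset X$ through two general points $x$ and $x'$.
The closure of $g(C \times \A^N)$ is irreducible and contains the two distinct divisors $\Gamma_g(x)$ and $\Gamma_g(x')$.
Hence it equals $X$, and $(c)$ follows.
\end{proof}

\subsection{Two criteria for unirationality}

Suppose that a variety $P$ over $X$ is birational over $X$ to $X \times \A^m$.
Then any dominant rational self-map of $P$, followed by the projection to $X$, is a sweep.
We use two kinds of self-maps.

\begin{proposition}\label{proposition:double}
Let $X \subset \Gr(r,V)$ be a smooth subvariety of Picard number $1$ with $K_X = -h$.
Assume that $q \colon P \to q(P)$ is generically finite of degree~$2$, and let $\iota \colon P \dra P$ be the covering involution.
Then some iterate $g$ of the sweep $p \circ \iota$ satisfies $\Gamma_g(x) = X$ for general $x$.
In particular, $X$ is unirational.
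\end{proposition}

\begin{proof}
We first check that $\iota$ is an isomorphism in codimension~1.
Let $\alpha_1,\alpha_2 \colon P' \to P$ be birational morphisms from a smooth projective variety with $\alpha_2 = \iota \circ \alpha_1$, and write $K_{P'} = \alpha_i^*K_P + E_i$.
Since $P$ is smooth, $E_i$ is effective and its components are exactly the $\alpha_i$-exceptional divisors.
By~\eqref{eq:canonical} we have $K_P = -r\xi$.
Since $q \circ \alpha_1 = q \circ \alpha_2$, the divisors $E_1$ and $E_2$ are linearly equivalent.
An effective exceptional divisor does not move, so $E_1 = E_2$, as required.

Thus $\iota$ acts on $\Pic(P) \otimes \Q = \Q h \oplus \Q\xi$, and it fixes $\xi$.
Apply Lemma~\ref{lemma:sweep} to the iterates of $p \circ \iota$ and suppose that $\dim Z > 0$.
By part $(a)$ there are nonconstant functions $u,u' \in \C(X)$ with $\iota^*p^*u = p^*u'$.
Their divisors of zeros are positive multiples of $h$, so $\iota^*h$ is a positive multiple of $h$.
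As $\iota$ is an involution, $\iota^*h = h$.

It follows that $\iota$ preserves the ample class $h + \xi$, hence is biregular.
Since it preserves $h$, it descends to an automorphism $\bar\iota$ of $X$.
The equality $q \circ \iota = q$ shows that $x$ and $\bar\iota(x)$ correspond to the same subspace of $V$, so $\bar\iota$ is the identity.
But $P \subset X \times \P(V)$, so $\iota$ is the identity as well, a contradiction.
Therefore $Z$ is a point, and we conclude by Lemma~\ref{lemma:sweep}$(b)$.
\end{proof}

The second criterion is not needed for type $(c5)$.
It uses multiplication maps on fibrations of genus~1, a standard tool in the study of rational points, see for instance~\cite{HT}.

\begin{proposition}\label{proposition:elliptic}
Let $X$ be a smooth projective rationally connected variety and let $P$ be birational over $X$ to $X \times \A^m$.
Let $P \dra B$ be a dominant map whose general fibers are irreducible curves of geometric genus~$1$.
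If $\C(X) \cap \C(B) = \C$ in $\C(P)$, then $X$ is unirational.
\end{proposition}

\begin{proof}
Choose a divisor $D$ of degree $d > 0$ on the smooth projective model of the generic fiber.
The rule $\varphi(c) \sim (d+1)c - D$ defines a dominant rational self-map $\varphi$ of $P$ over $B$.
On a general fiber $C_b$ it is a translate of multiplication by $d+1$.
So a very general point of $C_b$ has infinite forward orbit.

Apply Lemma~\ref{lemma:sweep} to the iterates of the sweep defined by $\varphi$.
By part~$(c)$ it is enough to show that $\dim Z \le 1$, so assume $\dim Z > 0$.
The composition $\sigma \colon P \dra X \dra Z$ satisfies $\sigma \circ \varphi = \bar\varphi \circ \sigma$ for a dominant self-map $\bar\varphi$ of $Z$.
Since $\C(Z) \not\subset \C(B)$, the closure $D_b$ of $\sigma(C_b)$ is an irreducible curve for general~$b$.

For a very general point $c \in P$ lying on $C_b$, the curve $D_b$ is the closure of the forward $\bar\varphi$-orbit of $\sigma(c)$.
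Hence it depends only on the image of $c$ in $X$.
So the rational map $c \mapsto D_b$ from $P$ to the Chow variety of a projective model of $Z$ factors through both $X$ and $B$.
By assumption it is constant.
The union of the curves $D_b$ is dense in $Z$, so $Z$ is a curve.
\end{proof}

\begin{corollary}\label{corollary:elliptic}
Let $X \subset \Gr(r,V)$ be a smooth subvariety of Picard number $1$ with $K_X = -h$.
If the general fiber of $q \colon P \to q(P)$ has dimension~$1$, then $X$ is unirational.
\end{corollary}

\begin{proof}
Let $P \to B$ be the Stein factorization of $q$ and let $C$ be its general fiber.
By~\eqref{eq:canonical} it is a smooth curve of genus~1, and $h \cdot C > 0$ by~\eqref{eq:fiber}.
A nonconstant function on $X$ defines a pencil of class $ah$ with $a > 0$, whose base locus has codimension at least~2.
The preimage of this base locus in $P$ does not dominate $B$, so it misses $C$.
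The function therefore has degree $ah \cdot C > 0$ on $C$ and does not belong to $\C(B)$.
So Proposition~\ref{proposition:elliptic} applies.
\end{proof}

\section{Geometry of K\"uchle varieties and generality assumptions}\label{section:geometry}

Let $\dim W = 7$ and let $\lambda \in \bw4W^\vee$, $\mu \in \bw2W^\vee$, $\nu \in \bw3W^\vee$.
These forms give a section of the bundle
\begin{equation}\label{eq:bundle}
\cU^\perp(1) \oplus \bw2\cU^\vee \oplus \cO(1)
\end{equation}
on $\Gr(3,W)$.
We denote its zero locus by $X$, and the zero locus of $(\lambda,\mu)$ by~$Y$.
We call $X$ a {\sf smooth K\"uchle fourfold of type $(c5)$} if it is smooth of dimension~4.
Such fourfolds form one deformation family.
They are connected, have Picard number~1, and satisfy $K_X = -h$, see~\cite{Kuchle}.
We call $X$ {\sf general} if $(\lambda,\mu,\nu)$ lies in a suitable dense open subset of the space of all triples.

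\subsection{The projection from the kernel of the 2-form}

Assume that $\mu$ has rank~6.
Let $w_0$ span its kernel, choose a complement $\BW$, and let $x_0$ be the linear function with kernel $\BW$ and $x_0(w_0) = 1$.
We write
\begin{equation}\label{eq:decomposition}
\lambda = x_0 \wedge \blam + \lambda',
\qquad
\nu = x_0 \wedge \beta + \bnu,
\end{equation}
where $\blam$, $\lambda'$, $\beta$, $\bnu$ are forms on $\BW$ of degrees $3$, $4$, $2$, $3$.
For $U \subset W$ we denote by $\BU$ its projection to $\BW$.

The next theorem collects what we use from~\cite[Lemma~3.2, section~4, and section~5]{Kuz16}.
Its statements do not depend on the choice of the complement.

\begin{theorem}[Kuznetsov]\label{theorem:kuznetsov}
Assume that $(\lambda,\mu,\nu)$ is general.

\noindent$(a)$ The form $\blam$ determines a decomposition $\BW = A_1 \oplus A_2$ with $\dim A_i = 3$, and $\mu$ pairs $A_1$ and $A_2$ nondegenerately.
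The zero locus of the section $\blam$ of $\bcU^\perp(1)$ on $\Gr(2,\BW)$ is $\P(A_1) \times \P(A_2)$.
On it $\bcU \cong \cO(-h_1) \oplus \cO(-h_2)$, where $h_i$ are the hyperplane classes.

\noindent$(b)$ The variety $Y$ is a smooth fivefold of Picard number $1$ with $K_Y = -2h$.
The map $U \mapsto \BU$ is birational from $Y$ onto the hyperplane section $\bY \subset \LGr_\mu(3,\BW)$ given by $\blam$, and $\bY$ is smooth.

\noindent$(c)$ The subspaces $U \in X$ containing $w_0$ form a sextic del Pezzo surface
\begin{equation*}
\Sigma = \{ \langle w_0,a_1,a_2 \rangle \mid 0 \ne a_i \in A_i,\ \mu(a_1,a_2) = \beta(a_1,a_2) = 0 \}.
\end{equation*}

\noindent$(d)$ Let $\cU_4 = \cO w_0 \oplus \bcU$ on $\bY$.
The blowup $\tX$ of $X$ along $\Sigma$ is the subvariety of $\P_{\bY}(\bw3\cU_4)$ formed by the lines in the kernel of
\begin{equation*}
\Theta = (\lambda,\nu) \colon \bw3\cU_4 \longrightarrow \cU_4^\perp \oplus \cO.
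\end{equation*}
The tautological line bundle on it is $\cO(-h)$.
The projection $\tX \to \bY$ is a small birational morphism onto a quadratic section $\bX \subset \bY$, and its exceptional locus is a $\P^1$-bundle over a curve.
If $e$ is the exceptional class of $\tX \to X$ and $\bh$ is the Pl\"ucker class of $\bY$, then $\bh = h - e$.
\end{theorem}

\subsection{The projectivized tautological bundles}

We keep the notation $P$, $p$, $q$ for $X$, and denote by $q_Y \colon P_Y \to \P(W)$ the corresponding map for $Y$.

\begin{lemma}\label{lemma:degree}
For every smooth K\"uchle fourfold of type $(c5)$ the morphism $q \colon P \to \P(W)$ is surjective of degree $2$.
\end{lemma}

\begin{proof}
Both varieties have dimension~6, so we have to compute $\xi^6$ on $P$.
Now $P$ is the zero locus of a regular section of~\eqref{eq:bundle} on $\Fl(1,3;W)$, where $\xi^6$ is the class of $\Gr(2,W/w)$.
The restriction of~\eqref{eq:bundle} to this Grassmannian is
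\begin{equation*}
\bcU^\perp(1) \oplus \bcU^\vee \oplus \cO(1) \oplus \cO(1).
\end{equation*}
By Theorem~\ref{theorem:kuznetsov}$(a)$ its top Chern class has degree
\begin{equation*}
\int_{\P^2 \times \P^2} h_1h_2(h_1+h_2)^2 = 2. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemma:integral}
Assume $(\lambda,\mu)$ is general.
The scheme-theoretic preimage under $q_Y$ of an integral hypersurface in $\P(W)$ is integral.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:degree} the map $q_Y$ is surjective, and its general fiber is a smooth curve of $h$-degree~2.
By~\eqref{eq:canonical} we have $K_{P_Y} = -h - 3\xi$.
So each component $C$ of this fiber satisfies $\deg K_C = -h \cdot C < 0$, which forces $h \cdot C = 2$.
Thus the fiber is connected, and $q_{Y*}\cO = \cO$.

A prime component of the preimage of a hypersurface does not meet the general fiber, so its class is a multiple of $\xi$.
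Since $q_{Y*}\cO = \cO$, this component is the pullback of an effective divisor on $\P(W)$.
That divisor is supported on the given hypersurface, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:transversal}
Assume $(\lambda,\mu)$ is general.
The open subset
\begin{equation*}
Y^\circ = \{ U \in Y \mid w_0 \notin U,\ \BU \cap A_1 = \BU \cap A_2 = 0 \}
\end{equation*}
is nonempty.
\end{lemma}

\begin{proof}
The symplectic group acts transitively on $\P(\BW)$, so a general Lagrangian subspace is transversal to $A_i$.
Hence the determinant of $\bcU \to (\BW/A_i) \otimes \cO$ defines a hyperplane section of $\LGr_\mu(3,\BW)$.
This section is singular at every $\BU$ with $\dim(\BU \cap A_i) \ge 2$.
Such $\BU$ exist, because $A_i$ contains an isotropic plane.
So this section differs from the smooth hyperplane section $\bY$, and hence does not contain it.
It remains to apply Theorem~\ref{theorem:kuznetsov}$(b)$.
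\end{proof}

\section{A description of K\"uchle fourfolds of type $(c5)$}\label{section:c5}

\subsection{The main Theorem}

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth K\"uchle fourfold of type $(c5)$.

\noindent$(a)$ The fourfold $X$ is unirational, and it is birational to a double cover of $\P^4$.

\noindent$(b)$ If $X$ is general, there is a dominant rational map $\P^4 \dra X$ of degree $4$.

\noindent$(c)$ If $X$ is general, there is a diagram
\begin{equation*}
\xymatrix{
& \tX \ar[dl]_\pi \ar[dr] \ar@{-->}[rr]^{\chi} && \tX^+ \ar[dl] \ar[dr]^{\pi^+} \\
X && \bX && X^+
}
\end{equation*}
where
\begin{itemize}
\item $X^+$ is a smooth K\"uchle fourfold of type $(c5)$;
\item $\pi$ and $\pi^+$ are the blowups of the sextic del Pezzo surfaces $\Sigma$ and $\Sigma^+$;
\item $\chi$ is the flop of the small contraction $\tX \to \bX$;
\item the hyperplane and exceptional classes are related by $h^+ = 2h - 3e$ and $e^+ = h - 2e$.
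\end{itemize}
\end{theorem}

We prove the three parts in the next three subsections.

\subsection{The double cover}

Unirationality follows from Lemma~\ref{lemma:degree} and Proposition~\ref{proposition:double}.
Let $\Lambda \subset \P(W)$ be a general linear subspace of dimension~4.
By Bertini's theorem $q^{-1}(\Lambda)$ is irreducible, and it has degree~2 over $\Lambda$.
For general $U \in X$ the plane $\P(U)$ meets $\Lambda$ in one point, so $q^{-1}(\Lambda)$ is birational to~$X$.
This proves part $(a)$.

\subsection{A parameterization of degree four}

Write a vector $w \in W$ as $w = zw_0 + a_1 + a_2$ with $a_i \in A_i$, and consider the quadratic forms
\begin{equation*}
Q_\mu(w) = \mu(a_1,a_2),
\qquad
Q_\beta(w) = \beta(a_1,a_2).
\end{equation*}
Put
\begin{equation*}
T = \{ w \in \P(W) \mid a_1 \ne 0,\ a_2 \ne 0,\ Q_\mu(w) = Q_\beta(w) = 0 \}.
\end{equation*}
By Theorem~\ref{theorem:kuznetsov}$(c)$ the map $w \mapsto (\langle w_0,a_1,a_2 \rangle, w)$ identifies $T$ with an open subset of $\P_\Sigma(\cU)$.
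So $T$ is a rational fourfold, and $q$ has a section over it.
We will show that the other sheet of $q$ over $T$ has degree~4 over $X$.
Its four points over $U \in X$ are the common zeros of $Q_\mu$ and $Q_\beta$ in the plane $\P(U)$.

\begin{lemma}\label{lemma:four}
Assume $X$ is general.
There is a dense open subset $X^\circ \subset X \smallsetminus \Sigma$ such that the scheme
\begin{equation*}
T' = \{ (U,w) \in P \mid U \in X^\circ,\ Q_\mu(w) = Q_\beta(w) = 0 \}
\end{equation*}
is finite and \'etale of degree $4$ over $X^\circ$, the image $q(T')$ is contained in $T$, and every point of $T'$ is isolated in its fiber of $q \colon P \to \P(W)$.
\end{lemma}

\begin{proof}
We fix general $(\lambda,\mu)$ and let $\nu$ vary.
The form $Q_\mu$ has rank~6.
So by Lemma~\ref{lemma:integral} the divisor $G = \{Q_\mu = 0\} \subset P_Y$ is integral.
Its general fiber over $Y$ is a conic.
It also maps onto a quadric of dimension~5, so $q_Y^{-1}(w)$ is a curve for general $(U,w) \in G$.
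Let $G^\circ$ be the part of $G$ over the open set $Y^\circ$ of Lemma~\ref{lemma:transversal}.
For all $(U,w) \in G^\circ$ we have $a_1 \ne 0$ and $a_2 \ne 0$.

Consider the incidence schemes
\begin{align*}
\cX &= \{ (U,\nu) \mid U \in Y^\circ,\ \nu|_U = 0 \},\\
I &= \{ (U,w,\nu) \mid (U,w) \in G^\circ,\ \nu|_U = 0,\ Q_\beta(w) = 0 \}.
\end{align*}
The condition $Q_\beta(w) = 0$ is a nontrivial linear condition on $\beta$ alone.
The condition $\nu|_U = 0$ involves $\bnu$ nontrivially, since $\dim\BU = 3$.
Thus $\cX$ and $I$ are vector bundles over $Y^\circ$ and $G^\circ$, and both are integral.

On the fiber of $\cX$ over $U$ the form $\beta$ is arbitrary, and the conics $Q_\beta$ have no common zero on $\P(U)$.
By B\'ezout's theorem the proper morphism $I \to \cX$ is generically finite of degree~4.

Let $I_0 \subset I$ be the set of triples such that $U$ is an isolated point of $q_Y^{-1}(w) \cap \{\nu = 0\}$.
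It is open by semicontinuity of the fiber dimension.
To see that it is nonempty, take a general point $(U,w) \in G^\circ$.
Then $q_Y^{-1}(w)$ is a curve, and the map $Y \dra \bY$ is an isomorphism near $U$.
So it is enough to take $\beta = 0$ and a general form $\bnu$ vanishing on $\BU$.

Since $I$ is irreducible and $\dim I = \dim\cX$, there is a dense open subset of $\cX$ over which $I$ is finite, \'etale, and contained in $I_0$.
For general $\nu$ its fiber over $\nu$ is the required set $X^\circ$.
\end{proof}

The Stein factorization of $q$ is a double cover of $\P(W)$.
Hence each fiber of $q$ has at most two connected components.
For $w \in T$ one component contains the point of $\P_\Sigma(\cU)$ over $w$.
By Lemma~\ref{lemma:four} a point of $T'$ over $w$ differs from this point and forms a component by itself.
Therefore the map $q \colon T' \to T$ is injective.

Now $T'$ is smooth of pure dimension~4, and $T$ is irreducible of dimension~4.
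It follows that $T'$ is irreducible and birational to $T$, hence rational.
As $T'$ has degree~4 over $X$, part $(b)$ is proved.

\subsection{The flop}

In terms of~\eqref{eq:decomposition} the morphism $\Theta$ on $\bY$ has the block form
\begin{equation*}
\Theta = \begin{pmatrix} \blam & \lambda' \\ \beta & \bnu \end{pmatrix}
\colon \cE_1 = \bw2\bcU \oplus \bw3\bcU \longrightarrow \cE_2 = \bcU^\perp \oplus \cO.
\end{equation*}
We will recognize its transpose as a morphism of the same kind.

Fix a volume form $\epsilon$ on $\BW$.
For $\alpha \in \bw{k}\BW^\vee$ define a form $*\alpha$ of degree $6-k$ on $\BW^\vee$ by $\alpha \wedge \gamma = (*\alpha)(\gamma)\,\epsilon$.
On the space $W^+ = \C w_0^+ \oplus \BW^\vee$ let $\mu^+$ be the 2-form with kernel $w_0^+$ that restricts to $\mu^{-1}$ on $\BW^\vee$.
Let $\lambda^+$ and $\nu^+$ be the forms whose components, as in~\eqref{eq:decomposition}, are
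\begin{equation}\label{eq:dual}
\blam^+ = -{*\blam},
\qquad
(\lambda')^+ = -{*\beta},
\qquad
\beta^+ = {*\lambda'},
\qquad
\bnu^+ = {*\bnu}.
\end{equation}
For fixed $\mu$ the assignment $(\lambda,\nu) \mapsto (\lambda^+,\nu^+)$ is a linear isomorphism, and all 2-forms of rank~6 are equivalent.
So for general $(\lambda,\mu,\nu)$ Theorem~\ref{theorem:kuznetsov} applies to both triples.
We mark all objects associated with the new triple by a plus sign.

\begin{lemma}\label{lemma:transpose}
The map $\BU \mapsto \BU^\perp$ identifies $\bY$ with $\bY^+$.
Under this identification $\cE_1^+ \cong \cE_2^\vee(-\bh)$, $\cE_2^+ \cong \cE_1^\vee(-\bh)$, and $\Theta^+$ is the transpose of $\Theta$.
\end{lemma}

\begin{proof}
A subspace $\BU$ is Lagrangian for $\mu$ if and only if $\BU^\perp$ is Lagrangian for $\mu^{-1}$.
Choose a basis $e_1,\dots,e_6$ of $\BW$ with dual basis $x_1,\dots,x_6$, such that $\BU = \langle e_1,e_2,e_3 \rangle$ and $\epsilon = x_1 \wedge \dots \wedge x_6$.
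Then $\BU^\perp = \langle x_4,x_5,x_6 \rangle$ and $\blam^+(x_4,x_5,x_6) = -\blam(e_1,e_2,e_3)$.
This proves the first statement.

The isomorphisms of bundles come from $\det\bcU \cong \det\bcU^\perp \cong \cO(-\bh)$.
Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, and $(a,b,c)$ a cyclic permutation of $(4,5,6)$.
By~\eqref{eq:dual} we have
\begin{align*}
\blam^+(x_b,x_c,x_i) &= \blam(e_j,e_k,e_a), &
(\lambda')^+(x_4,x_5,x_6,x_i) &= \beta(e_j,e_k),\\
\beta^+(x_b,x_c) &= \lambda'(e_1,e_2,e_3,e_a), &
\bnu^+(x_4,x_5,x_6) &= \bnu(e_1,e_2,e_3).
\end{align*}
The left hand sides are the sixteen entries of $\Theta^+$ at $\BU^\perp$.
The right hand sides are the entries of $\Theta$ at $\BU$ in the transposed positions.
\end{proof}

By the lemma $\Theta$ and $\Theta^+$ have the same degeneracy locus $\bX$.
By Theorem~\ref{theorem:kuznetsov}$(d)$ both $\tX$ and $\tX^+$ are small resolutions of $\bX$.
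So the induced map $\chi \colon \tX \dra \tX^+$ is an isomorphism in codimension~1.

On the locus where $\Theta$ has corank~1, its kernel is $\cO(-h)$ and the kernel of $\Theta^+$ is $\cO(-h^+)$.
Hence there is an exact sequence
\begin{equation*}
0 \to \cO(-h) \to \cE_1 \xrightarrow{\ \Theta\ } \cE_2 \to \cO(h^+ - \bh) \to 0.
\end{equation*}
Since $c_1(\cE_1) = -3\bh$ and $c_1(\cE_2) = -\bh$, we obtain
\begin{equation*}
h + h^+ = 3\bh.
\end{equation*}
Thus the class $h$ is ample over $\bX$ on $\tX$ and antiample over $\bX$ on $\tX^+$.
As $K_{\tX} = -\bh$ is pulled back from $\bX$, the map $\chi$ is the flop.
Finally, the equalities $\bh = h - e = h^+ - e^+$ give $h^+ = 2h - 3e$ and $e^+ = h - 2e$.
This proves part $(c)$ and completes the proof of Theorem~\ref{theorem:main}. \qed

\section{Applications}\label{section:apps}

\subsection{Points and cycles on K\"uchle fourfolds of type $(c5)$}

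A very general fourfold of type $(c5)$ is irrational by~\cite[Proposition~5.1]{BFGMP}.
Together with Theorem~\ref{theorem:main}$(a)$ this gives the following.

\begin{corollary}
A very general K\"uchle fourfold $X$ of type $(c5)$ is unirational and not rational.
The minimal degree of a dominant rational map $X \dra \P^4$ is $2$.
\end{corollary}

The involution $\iota$ involves no choices, so the construction also works over nonclosed fields.

\begin{corollary}
Let $X$ be a smooth K\"uchle fourfold of type $(c5)$ given by forms with coefficients in a subfield $\mathbf{k} \subset \C$.
There is a dense open subset $X' \subset X$ such that $X$ is unirational over every extension of $\mathbf{k}$ over which $X'$ has a point.
\end{corollary}

\begin{proof}
The involution $\iota$ and a generic trivialization of $\cU$ are defined over $\mathbf{k}$.
Hence so is the sweep $g$ of Proposition~\ref{proposition:double}.
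The map $(x,t) \mapsto (x,g(x,t))$ from $X \times \A^N$ to $X \times X$ is dominant.
Take for $X'$ the projection to $X$ of the open set where this map is defined and smooth.
\end{proof}

\begin{corollary}
Let $X$ be a general K\"uchle fourfold of type $(c5)$.
For every field $K \supset \C$ the degree zero part of $\CH_0(X_K)$ is killed by $4$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:main}$(b)$ there is a morphism $f \colon X'' \to X$ of degree~4 from a smooth projective rational fourfold.
Multiplication by~4 equals $f_*f^*$, and the degree zero part of $\CH_0(X''_K)$ vanishes.
\end{proof}

\subsection{Fano varieties of higher dimension}

The criteria of section~\ref{section:preliminaries} give unirational Fano varieties of Picard number~1 and index~1 in every dimension at least~3.

\begin{proposition}
Let $n \ge 5$.
Every smooth complete intersection in $\Gr(2,n)$ of multidegree $(1^{n-3},2)$, $(1^{n-4},3)$, or $(1^{n-5},2,2)$ is unirational.
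\end{proposition}

\begin{proof}
The Picard number is~1 by the Lefschetz theorem, and the canonical class is $-h$ by adjunction.
By~\eqref{eq:fiber} the fibers of $q$ are cut out in $\P^{n-2}$ by equations of the same degrees.
So $q$ is surjective onto $\P^{n-1}$.
It has degree~2 in the first case, and one-dimensional general fibers in the other two.
We conclude by Proposition~\ref{proposition:double} and Corollary~\ref{corollary:elliptic}.
\end{proof}

\section{The other K\"uchle fourfolds}\label{section:others}

Several entries of K\"uchle's list need no new argument.
Fourfolds of types $(b9)$ and $(d3)$ are rational, and those of type $(c7)$ are blowups of cubic fourfolds~\cite{Kuz15}.
Types $(c4)$, $(d1)$, $(d2)$ give intersections of three quadrics or products of lines~\cite{Kuchle}.
Type $(b3)$ coincides with type $(b7)$ by~\cite{Manivel}.
Apart from $(c5)$, this leaves the types in the following table.
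The last column will be explained in the proof.
\begin{equation*}
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|l|l|}
\hline
\text{type} & \text{ambient} & \text{bundle} & \text{fiber of $q$} \\
\hline
(b5) & \Gr(2,6) & \cU^\vee(1) \oplus \cO(1)^{\oplus 2} & (1,1,1,2) \subset \P^4 \\
(b6) & \Gr(2,6) & \cO(1)^{\oplus 3} \oplus \cO(2) & (1,1,1,2) \subset \P^4 \\
(b8) & \Gr(2,7) & \Sym^2\cU^\vee \oplus \cO(1)^{\oplus 3} & (1,1,1) \subset Q^3 \\
(b10) & \Gr(2,7) & \cU^\perp(1) \oplus \cO(2) & (2) \subset \P^1 \\
(c6) & \Gr(3,7) & (\bw2\cU^\vee)^{\oplus 2} \oplus \cO(1)^{\oplus 2} & (1,1,1,1) \subset \Gr(2,4) \\
\hline
(b1) & \Gr(2,5) & \cO(1) \oplus \cO(3) & (1,3) \subset \P^3 \\
(b2) & \Gr(2,5) & \cO(2)^{\oplus 2} & (2,2) \subset \P^3 \\
(c1) & \Gr(3,6) & \cO(1)^{\oplus 5} & (1,1,1,1,1) \subset \Gr(2,5) \\
(c2) & \Gr(3,6) & \bw2\cU^\vee \oplus \cO(1) \oplus \cO(2) & (1,1,2) \subset \Gr(2,4) \\
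(c3) & \Gr(4,7) & (\bw3\cU^\vee)^{\oplus 2} & (1,1) \subset (\P^1)^3 \\
\hline
(b4) & \Gr(2,6) & \Sym^2\cU^\vee \oplus \cO(2) & \\
(b7) & \Gr(2,7) & \cO(1)^{\oplus 6} & \\
(b11) & \Gr(2,8) & \cU^\perp(1) \oplus \cO(1)^{\oplus 2} & \\
\hline
\end{array}
\end{equation*}
We have written type $(c3)$ on the dual Grassmannian.
All these fourfolds satisfy $K_X = -h$, and all except $(b4)$ have Picard number~1, see~\cite{Kuchle,Kuz15}.

\begin{theorem}\label{theorem:others}
A general fourfold of each type in the table is unirational.
\end{theorem}

\begin{proof}
For the first ten types we compute the general fiber of $q$ by~\eqref{eq:fiber}.
The result is the complete intersection shown in the last column, with degrees taken with respect to $h$.
Here we use the decompositions
\begin{equation*}
\cU^\vee(1) \cong \cO(1) \oplus \bcU^\vee(1),
\qquad
\bw{k}\cU^\vee \cong \bw{k-1}\bcU^\vee \oplus \bw{k}\bcU^\vee.
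\end{equation*}
For $(c3)$ we also use that the common Lagrangian subspaces of two general 2-forms on a 6-space form $(\P^1)^3$.

The map $q$ is surjective, except for $(b8)$ and $(b10)$, where its image is a smooth quadric $Q^5$.
For $(b8)$ the isotropic planes containing a point $w \in Q^5$ form a quadric $Q^3$.
For $(b10)$ the contraction of the defining 3-form with $w \in Q^5$ has a two-dimensional kernel on $V/w$, which gives a line in $\Gr(2,7)$.

So Proposition~\ref{proposition:double} applies to the first five types, and Corollary~\ref{corollary:elliptic} to the next five.
The arguments for $(b4)$ and $(b7)$ below are classical in nature.

\smallskip
\emph{Type $(b4)$.}
Here $X$ is a divisor of bidegree $(2,2)$ in $\Fl(1,3;4)$.
It has Picard number~2, and its two projections to $\P^3$ are conic bundles.
For each of them the generic fiber of $X \times_{\P^3} X$ over the first factor is a conic with a point.
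So the projection to the second factor is a sweep, for which $\Gamma(x)$ is the conic through $x$.
Apply Lemma~\ref{lemma:sweep} to all compositions of these two sweeps.
A nonconstant function on $Z$ would define a pencil on $X$ of degree~0 on the general conics of both families.
This is impossible, since the classes of these conics span $H_2(X,\Q)$.
So $Z$ is a point.

\smallskip
\emph{Type $(b7)$.}
The six 2-forms defining $X$ give a general morphism $\cO^{\oplus 6} \to \Omega_{\P^6}(2)$.
It has corank~1 along a hypersurface, corank~2 in codimension~4, and no points of higher corank.
So the projectivized kernels of this morphism and of its transpose are both birational to the hypersurface.
The second is $P$.
The first consists of the pairs $(\omega,w) \in \P^5 \times \P^6$ with $w \in \Ker\omega$, and is birational to~$\P^5$.
Thus $P$ is rational.

\smallskip
\emph{Type $(b11)$.}
A general 3-form on an 8-space is equivalent to the form $\operatorname{tr}(a[b,c])$ on $\mathfrak{sl}_3$.
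So $X$ is a general linear section of codimension~2 of the variety $M \subset \Gr(2,\mathfrak{sl}_3)$ of commutative planes.
For a nondegenerate quadratic form $s$ on $\C^3$ let $M_s \subset M$ be the subvariety of planes of $s$-selfadjoint matrices.
By~\cite{IM}, $M$ is a smooth irreducible sixfold in which the Cartan subalgebras form the open orbit, and $M_s$ is a smooth quintic del Pezzo threefold.
Hence $C_s = M_s \cap X$ is a smooth curve of genus~1 for general $s \in \P^5$.

A Cartan subalgebra $\mathfrak{h}$ lies in $M_s$ if and only if $s$ is diagonal in its eigenbasis.
These forms $s$ fill an open subset of a plane in $\P^5$.
So the total space of the family $\{C_s\}$ is birational over $X$ to $X \times \P^2$.
By Proposition~\ref{proposition:elliptic} it remains to show that a function $u \in \C(X)$ which is constant on the general curves $C_s$ is constant.

Identify $T_{\mathfrak{h}}M$ with the space of off-diagonal matrices $(y_{ij})$.
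For $s = \operatorname{diag}(s_1,s_2,s_3)$ the subspace $T_{\mathfrak{h}}M_s = \mathfrak{so}(s)$ is given by the equations $s_iy_{ij} + s_jy_{ji} = 0$.
These subspaces fill a dense subset of the irreducible cubic cone
\begin{equation*}
y_{12}y_{23}y_{31} + y_{21}y_{32}y_{13} = 0.
\end{equation*}
For a general pair $(X,\mathfrak{h})$ the space $T_{\mathfrak{h}}X$ is a general 4-dimensional subspace of $T_{\mathfrak{h}}M$.
So the lines $T_{\mathfrak{h}}C_s$ form a dense subset of an irreducible cubic surface in $\P(T_{\mathfrak{h}}X)$, and they span $T_{\mathfrak{h}}X$.
Therefore $du = 0$ at a general point of $X$, and $u$ is constant.
\end{proof}

\begin{remark}
For types $(b1)$, $(b2)$, $(b5)$, $(b6)$, $(c1)$, $(c2)$, $(c3)$, and $(c6)$ the condition on $q$ follows from the value of a top Chern class, as in Lemma~\ref{lemma:degree}.
So for these types, as for $(c5)$, every smooth zero locus of dimension~4 is unirational.
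\end{remark}

\begin{thebibliography}{ACGGKM}

\bibitem[ACGGKM]{ACGGKM}
B.~Alexeev, L.~F.~Cavenaghi, G.~Galindo, B.~Georgiev, L.~Katzarkov, and P.~A.~Muniz Martins,
\emph{On the atomic decomposition of complete intersection in flag varieties}, arXiv:2609.21914.

\bibitem[BFGMP]{BFGMP}
V.~Benedetti, A.~Fay, J.~Gu\'er\'e, L.~Manivel, and N.~Perrin,
\emph{An atomic criterion for irrationality without quantum computations}, arXiv:2607.26718.

\bibitem[BMP]{BMP}
V.~Benedetti, L.~Manivel, and N.~Perrin,
\emph{Quantum cohomology and irrationality of Gushel--Mukai fourfolds}, arXiv:2603.17487.

\bibitem[Cam92]{Campana}
F.~Campana,
\emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 539--545.

\bibitem[Fay]{Fay}
A.~Fay,
\emph{Quantum cohomology and irrationality of K\"uchle fourfolds}, arXiv:2611.21576.

\bibitem[HT00]{HT}
J.~Harris and Yu.~Tschinkel,
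\emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem[IM05]{IM}
A.~Iliev and L.~Manivel,
\emph{Severi varieties and their varieties of reductions}, J. Reine Angew. Math. \textbf{585} (2005), 93--139.

\bibitem[KKPY]{KKPY}
L.~Katzarkov, M.~Kontsevich, T.~Pantev, and T.~Y.~Yu,
\emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[KMM92]{KMM}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori,
\emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[K\"uc95]{Kuchle}
O.~K\"uchle,
\emph{On Fano $4$-folds of index $1$ and homogeneous vector bundles over Grassmannians}, Math. Z. \textbf{218} (1995), 563--575.

\bibitem[Kuz15]{Kuz15}
A.~Kuznetsov,
\emph{On K\"uchle manifolds with Picard number greater than $1$}, arXiv:1501.03299.

\bibitem[Kuz16]{Kuz16}
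A.~Kuznetsov,
\emph{K\"uchle fivefolds of type c5}, arXiv:1603.03161.

\bibitem[Man86]{Manin}
Yu.~I.~Manin,
\emph{Cubic forms}, second ed., North-Holland, Amsterdam, 1986.

\bibitem[Man15]{Manivel}
L.~Manivel,
\emph{On Fano manifolds of Picard number one}, Math. Z. \textbf{281} (2015), 1129--1135.

\end{thebibliography}

\end{document}
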